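# The weak Harris theorem without an auxiliary metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weak Harris theorem of Hairer, Mattingly and Scheutzow under its original hypotheses. Earlier proofs deform the transport cost by a parameter and tune that parameter until the deformed cost contracts on each of several regions. We keep the cost as it is. Two linear inequalities show that two finite upper limits $a,b\ge0$ satisfy
$$\sqrt{1+4K}\,a\le b\le\sqrt{1+2K}\,a,$$
where $K>0$ is the Lyapunov constant. Hence $b=0$, which gives the theorem.

## 1. The theorem

Let $X$ be a Polish space and $(P_t)_{t\ge0}$ a Markov semigroup on $X$. Kernels act on functions by $f\mapsto P_tf$ and on measures by $\mu\mapsto\mu P_t$. Let $\mathcal C(\mu,\nu)$ be the set of couplings of two probability measures. For a Borel cost $c\ge0$ on $X^2$, put
$$W_c(\mu,\nu)=\inf_{\pi\in\mathcal C(\mu,\nu)}\pi(c),\qquad \pi(c)=\int c\,\mathrm d\pi .$$

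A function $d:X^2\to[0,1]$ is *distance-like* if it is symmetric, lower semicontinuous, and vanishes exactly on the diagonal. It need not satisfy the triangle inequality.

Fix such a $d$, a Borel function $V:X\to[0,\infty)$ and a time $\tau>0$. Write $P=P_\tau$. Assume that there are $C,\gamma,K>0$ and $\alpha,\varepsilon\in(0,1)$ with the following properties.

* **(L) Lyapunov bound.** $P_tV\le Ce^{-\gamma t}V+K$ for all $t\ge0$.
* **(C) Contraction.** $W_d(\delta_xP,\delta_yP)\le\alpha\,d(x,y)$ whenever $d(x,y)<1$.
* **(S) Smallness.** $W_d(\delta_xP,\delta_yP)\le1-\varepsilon$ whenever $V(x),V(y)\le4K$.

Set
$$w(x,y)=1+V(x)+V(y),\qquad D=\sqrt{d\,w}.$$

**Theorem 1 (Hairer–Mattingly–Scheutzow).** *Under (L), (C) and (S), there are $A<\infty$ and $\lambda\in(0,1)$ such that*
$$W_D(\mu P^n,\nu P^n)\le A\lambda^n\,W_D(\mu,\nu)\tag{1}$$
*for all $n\ge0$ and all probability measures $\mu,\nu$. In particular, there is $t>0$ such that $W_D(\mu P_t,\nu P_t)\le\frac12W_D(\mu,\nu)$ for all $\mu,\nu$. The kernel $P$, and hence the semigroup, has at most one invariant probability measure.*

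This is the main abstract theorem of [HMS], numbered 4.8 in the journal version, where $D$ is written $\tilde d$. That paper also assumes $V$ continuous, which we do not need. Its definition formally allows the value $V=\infty$, but its requirement that $P_tV$ be finite excludes this at $t=0$.

Section 3 proves Theorem 1. Section 4 deduces the accompanying existence statements, including the variant announced in the introduction of [HMS].

## 2. Previous proofs and what is new

The original proof uses a device of Hairer and Mattingly [HM1, HM2]. It has five steps.

1. Replace $\tau$ by a large multiple, and check that (C) and (S) persist.
2. Introduce the auxiliary cost $D_\beta=\sqrt{d\,(1+\beta V(x)+\beta V(y))}$.
3. Estimate its one-step contraction factor on three regions of $X^2$.
4. Choose $\beta$ so that all three factors are below one.
5. Iterate, and return to $D$ by comparing $D$ with $D_\beta$.

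The three-region argument is still in use; see [CGMS, Appendix E]. The shortest treatments I know reduce the regions to two, but they still tune a cost.

* Douc, Moulines, Priouret and Soulier [DMPS, Theorem 20.4.5] tune a constant in the weight, as does the extension in [DMNS].
* Qin and Hobert [QH] apply Hölder's inequality to $d^{\,p}w^{1-p}$. They choose $p$ in an interval determined by the estimates on the two regions. Reaching the prescribed exponent $p=1/2$ this way requires, in general, a rescaling of $V$.
* Del Moral and Gerber [DG] use $d^{\,p}(1+\beta V(x)+\beta V(y))^{1-p}$ with suitable $p$ and $\beta$.

For the classical Harris theorem in total variation, Cañizo and Mischler give an argument without tuning [CM, alternative proof of Theorem 3.2]. The plain and weighted norms of a signed measure satisfy two linear recursive inequalities, and the resulting $2\times2$ matrix has spectral radius below one. The idea of using two linear inequalities is theirs, and (A) below is the analogue of one of them.

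Their proof does not cover Theorem 1. Here $W_d$ need not come from a norm. Moreover, the hypotheses control the expectations of $d$ and $w$ separately, and not the expectation of their product.

**The contribution of this note is a proof of the full weak Harris theorem that needs none of steps 1–5.** It rests on two observations.

* Under one fixed coupling kernel, the functions $\sqrt d$ and $D$ satisfy a closed pair of linear inequalities. Each takes one line to derive.
* Upper limits resolve this pair at once. The constants $\alpha,\varepsilon,C,\gamma,\tau$ all drop out, leaving only the comparison $2K<4K$. There is no parameter to choose, no eigenvalue to compute and no preliminary change of time step.

Like the earlier proofs, ours must pass from couplings of point masses to couplings of measures. We use the standard measurability fact below, which follows from Zhang's theorem [Z] and is also the starting point of [QH]. It says nothing about long-time behaviour. For completeness, the appendix proves it from Prokhorov's theorem.

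**Lemma 2.** *Let $P$ be any Markov kernel on $X$ and let $d$ be distance-like.*

*(i) If $W_d(\mu,\nu)=0$, then $\mu=\nu$.*

*(ii) Let $r:X^2\to[0,\infty)$ be Borel, with $W_d(\delta_xP,\delta_yP)\le r(x,y)$ for all $x,y$. Then there is a Markov kernel $Q$ on $X^2$ such that $Q((x,y),\cdot)\in\mathcal C(\delta_xP,\delta_yP)$ for all $x,y$, and $Qd\le r$.*

For such a kernel, $\pi\in\mathcal C(\mu,\nu)$ implies $\pi Q^n\in\mathcal C(\mu P^n,\nu P^n)$, by induction on $n$.

## 3. Proof of Theorem 1

Put $\theta=\sqrt{\max(\alpha,1-\varepsilon)}<1$ and $\eta_m=\sqrt{Ce^{-\gamma m\tau}}$. Lemma 2 gives a coupling kernel $Q$ with
$$Qd\le d\ \text{ everywhere},\qquad Qd\le\theta^2d\ \text{ on }\{w\le1+4K\}.\tag{2}$$
Indeed, the required bounds on $W_d$ follow from (C) where $d<1$. Where $d=1$, they follow from $W_d\le1$ and (S). Since $Q^m$ is a coupling kernel for $P^m$, (L) gives $Q^mw\le1+2K+\eta_m^2w$.

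**Two inequalities.** By Cauchy–Schwarz,
$$Q\sqrt d\ \le\ \sqrt{Qd}\ \le\ \big(\theta+(1-\theta)\mathbf 1_{\{w>1+4K\}}\big)\sqrt d\ \le\ \theta\sqrt d+\frac{1-\theta}{\sqrt{1+4K}}\,D,\tag{A}$$
and, for every $m\ge0$,
$$Q^mD\ \le\ \sqrt{Q^md\cdot Q^mw}\ \le\ \sqrt{d\,(1+2K+\eta_m^2w)}\ \le\ \sqrt{1+2K}\,\sqrt d+\eta_mD.\tag{B}$$

**Upper limits.** Let $a_n,b_n\ge0$ be the least constants such that
$$Q^n\sqrt d\le a_nD,\qquad Q^nD\le b_nD\qquad\text{on }X^2.$$
Since $\sqrt d\le D$, (B) shows that $a_n\le b_n\le\sqrt{1+2K}+\sqrt C$. Thus $a=\limsup a_n$ and $b=\limsup b_n$ are finite. Applying $Q^n$ to (A) and (B) gives
$$a_{n+1}\le\theta a_n+\frac{1-\theta}{\sqrt{1+4K}}\,b_n,\qquad b_{n+m}\le\sqrt{1+2K}\,a_n+\eta_mb_n .$$
Take upper limits as $n\to\infty$, and then let $m\to\infty$. Since $\theta<1$ and $\eta_m\to0$,
$$\sqrt{1+4K}\;a\ \le\ b\ \le\ \sqrt{1+2K}\;a .$$
As $K>0$, this forces $a=b=0$.

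**Conclusion.** We have $b_n\to0$, and $b_{n+m}\le b_nb_m$ by definition. Hence $b_n\le A\lambda^n$ for some $A<\infty$ and $\lambda\in(0,1)$. For every $\pi\in\mathcal C(\mu,\nu)$,
$$W_D(\mu P^n,\nu P^n)\le\pi(Q^nD)\le A\lambda^n\pi(D).$$
Taking the infimum over $\pi$ proves (1).

If $\mu$ and $\nu$ are $P$-invariant, then $(\mu\otimes\nu)Q^n$ couples them. Since $d\le\min(1,D)$,
$$W_d(\mu,\nu)\le\int\min(1,b_nD)\,\mathrm d(\mu\otimes\nu)\longrightarrow0$$
by bounded convergence. So $\mu=\nu$. ∎

## 4. Existence of the invariant measure

Theorem 1 does not assert that an invariant measure exists. There are two existence statements in [HMS], and the usual Cauchy-sequence argument treats them together.

**Corollary 3.** *Assume (L), (C) and (S). Let $\rho$ be a complete metric on $X$ such that one of the following holds:*

*(a) $\rho\le\sqrt d$, $\rho$ induces the topology of $X$, and $P$ is Feller;*

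*(b) $\rho=\sqrt d$.*

*Then $(P_t)$ has a unique invariant probability measure $\mu_\star$. For all $x\in X$ and $t\ge0$,*
$$W_\rho(\delta_xP_t,\mu_\star)\le W_D(\delta_xP_t,\mu_\star)\le A\lambda^{\lfloor t/\tau\rfloor}\sqrt{1+2K+CV(x)}.\tag{3}$$

Case (a) is [HMS, Corollary 4.11].

Case (b) gives the simplified theorem in the introduction of the arXiv version of [HMS]. There $\rho\le1$ is a lower semicontinuous metric, $\rho^2$ is contracting, and the level sets of $V$ are $\rho$-small. Since $\rho^2\le\rho$, conditions (C) and (S) hold for $d=\rho^2$.

That introductory statement does not mention completeness, but its existence claim is false without some such assumption. Take
$$X=(0,1],\qquad\rho(x,y)=|x-y|,\qquad\delta_xP_t=\delta_{e^{-t}x},\qquad V=0,$$
with $C=\gamma=K=\tau=1$. Then $\rho^2$ is contracting and all of $X$ is $\rho$-small. An invariant probability measure would be carried by $(0,e^{-t}]$ for every $t$, which is impossible. Completeness is used below only for existence: (3) holds whenever $\mu_\star$ exists.

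*Proof of Corollary 3.* Fix $x_0\in X$, and put $\mu_n=\delta_{x_0}P^n$ and $\pi_n=(\mu_0\otimes\mu_1)Q^n$. Then $\pi_n$ couples $\mu_n$ and $\mu_{n+1}$. Also $\pi_n(\rho)\le A\lambda^n\pi_0(D)$, and $\pi_0(D)<\infty$ by (L).

Disintegrating the $\pi_n$ gives a time-inhomogeneous Markov chain $(Y_n)$ such that $(Y_n,Y_{n+1})$ has law $\pi_n$. Since $\sum_n\mathbb E\rho(Y_n,Y_{n+1})<\infty$, it converges almost surely in $\rho$ to a limit $Y$.

In case (a), $Y$ is clearly measurable. In case (b), $\rho$ need not induce the topology, but it is Borel. So the $\rho$-Cauchy sequences form a Borel subset of $X^{\mathbb N}$, on which the limit map has a Borel graph. A map between standard Borel spaces with Borel graph is Borel [Ke, Theorem 14.12], so $Y$ is again measurable.

Let $\mu_\star$ be the law of $Y$. Then $W_\rho(\mu_n,\mu_\star)\le\mathbb E\rho(Y_n,Y)\to0$.

In case (a), $\mu_n\to\mu_\star$ weakly, and the Feller property gives $\mu_\star P=\mu_\star$. In case (b), $Q\rho\le\sqrt{Qd}\le\rho$, so $P$ does not increase $W_\rho$. By gluing couplings, $W_\rho$ satisfies the triangle inequality. Hence
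$$W_d(\mu_\star,\mu_\star P)\le W_\rho(\mu_\star,\mu_\star P)\le W_\rho(\mu_\star,\mu_{n+1})+W_\rho(\mu_n,\mu_\star)\longrightarrow0,$$
and again $\mu_\star P=\mu_\star$.

For each $s\ge0$, the measure $\mu_\star P_s$ is also $P$-invariant. By Theorem 1 it equals $\mu_\star$. Thus $\mu_\star$ is the unique invariant probability measure of the semigroup.

For $N>0$, invariance and (L) give
$$\mu_\star(V\wedge N)\le\mu_\star\big((Ce^{-\gamma t}V+K)\wedge N\big).$$
Letting $t\to\infty$ and then $N\to\infty$ yields $\mu_\star(V)\le K$. The product coupling and Jensen's inequality now give
$$W_D(\delta_xP_s,\mu_\star)\le\sqrt{1+2K+CV(x)}\qquad(s\ge0).$$
Apply (1) to $\delta_xP_s$ and $\mu_\star$, with $n=\lfloor t/\tau\rfloor$ and $s=t-n\tau$. This proves (3). ∎

## 5. Two remarks

**Explicit constants.** The same two inequalities give a computable rate, in the manner of [CM]. Put
$$G=\frac{D}{\sqrt{1+4K}},\qquad\kappa=\sqrt{\frac{1+2K}{1+4K}},$$
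and take $m\ge1$ with $\sigma=\kappa+\eta_m<1$. Since $Q\sqrt d\le\sqrt d$, we have $Q^m\sqrt d\le Q\sqrt d$. So (A) and (B) give, componentwise,
$$Q^m\begin{pmatrix}\sqrt d\\ G\end{pmatrix}\le\begin{pmatrix}\theta&1-\theta\\ \kappa&\eta_m\end{pmatrix}\begin{pmatrix}\sqrt d\\ G\end{pmatrix}.$$
The square of this nonnegative matrix has row sums at most $q=1-(1-\theta)(1-\sigma)<1$. As $\sqrt d\le D$ and $G\le D$, it follows that
$$b_{2mk}\le\sqrt{1+4K}\;q^k\qquad(k\ge0).$$

**What the proof uses.** Conditions (C) and (S) enter only through (2). The number $4K$ there can be replaced by any $R>2K$, which matches the threshold in [QH] and [DG]. Section 3 uses (L) only at multiples of $\tau$, so it applies unchanged in discrete time.

## Appendix. Proof of Lemma 2

Give spaces of probability measures the weak topology. Markov kernels are then the same as Borel maps into these spaces. Let $M$ be the space of probability measures on $X^2$. For $s=(\mu,\nu,u)$ with $u\ge0$, define the convex set
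$$\Gamma(s)=\{\pi\in\mathcal C(\mu,\nu):\pi(d)\le u\}.$$
These sets have the following property.

$(*)$ *If $s_k\to s$ and $\pi_k\in\Gamma(s_k)$, then a subsequence of $(\pi_k)$ converges to an element of $\Gamma(s)$.*

Indeed, the marginals converge, so $(\pi_k)$ is tight and has a convergent subsequence by Prokhorov's theorem. The limit has marginals $\mu$ and $\nu$. Its cost is at most $u$ because $d$ is lower semicontinuous.

By $(*)$, each $\Gamma(s)$ is compact. Taking $s_k=(\mu,\nu,u+1/k)$ shows that $\Gamma(s)$ is nonempty whenever $W_d(\mu,\nu)\le u$. For $u=0$ this gives a coupling carried by the diagonal, which proves (i).

For (ii), choose continuous functions $\varphi_j:X^2\to[0,1]$, $j\ge1$, whose integrals separate the points of $M$. The function
$$H(\pi)=\sum_{j\ge1}2^{-j}\pi(\varphi_j)^2$$
is continuous and strictly convex. It therefore has a unique minimiser $\pi_s$ on each nonempty $\Gamma(s)$.

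For closed $F\subset M$, let $h_F(s)$ be the minimum of $H$ on $\Gamma(s)\cap F$, with $\min\emptyset=\infty$. By $(*)$, $h_F$ is lower semicontinuous. Hence
$$\{s:\Gamma(s)\ne\emptyset,\ \pi_s\in F\}=\{s:h_F(s)=h_M(s)<\infty\}$$
is Borel. So $s\mapsto\pi_s$ is Borel on its domain, and
$$Q((x,y),\cdot)=\pi_{(\delta_xP,\ \delta_yP,\ r(x,y))}$$
is the required kernel. ∎
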